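\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}

\newcommand{\opt}{\mbox{\sc opt}}
\newcommand{\brb}{\mbox{\sc brb}}
\newcommand{\bmc}{\ensuremath{\mbox{\sc bmc}_{\le K}}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the tight bound\\ for online Bigtable merge compaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A Bigtable compaction policy keeps a growing data set in at most $K$ files
  and pays for the data it writes.
  Mathieu, Staelin, Young, and Yousefi proved that the best deterministic competitive ratio for this task is exactly $K$.
  The hard part is the lower bound, whose known proofs build a hierarchy of well-separated file lengths.

  We give a proof without the hierarchy.
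  The adversary is a single formula that does not involve $K$ and sees only the costs the algorithm pays.
  One integral supplies both estimates that the proof needs.
\end{abstract}

\section*{Introduction --- compaction with at most $K$ files}

Storage systems such as Bigtable~\cite{bigtable} collect recent writes in memory
and periodically flush them to a new, immutable file.
A read may have to consult every file, so the system merges files to keep their number small.
Each merge rewrites its inputs, and the system must choose merges before it knows the sizes of later flushes.

For equal-sized insertions, this tradeoff goes back to Bentley and Saxe~\cite{bs}.
Mathieu, Staelin, Young, and Yousefi~\cite{msyy} introduced the online problem with arbitrary sizes
and determined its deterministic competitive ratio.
Mathieu, Rajaraman, Young, and Yousefi~\cite{mryy} later reproved and generalized that result.
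Theirs is the simplest earlier proof that we know of.

\paragraph{Formal definition of \bmc.}
An input is a sequence $\calI=(\ell_1,\ldots,\ell_n)$ of non-negative \emph{lengths}.
(The read rates of~\cite{msyy} play no role in this problem, so we omit them.)
At time $t$, a file of length $\ell_t$ is pushed onto a stack, which starts empty.
The algorithm then merges the top one or more files into a single file and pays its total length $L_t$.
At most $K$ files may remain.
A \emph{full merge} is one that leaves a single file.

Write $[i,j]=\{i,\ldots,j\}$, $\calI[i,j]=(\ell_i,\ldots,\ell_j)$, and $\ell[i,j]=\ell_i+\cdots+\ell_j$,
with empty sums equal to zero.
Each file holds the lengths from an interval of times.
Call the first of these times the file's \emph{head}.
Let $H_t$ be the increasing list of heads after time $t$, with $H_0$ empty.
A \emph{schedule} is then exactly a sequence of lists such that
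\begin{equation}\label{eq:legal}
  H_t \text{ is a non-empty prefix of } (H_{t-1},t), \quad\text{and}\quad |H_t|\le K.
\end{equation}
Here $(H_{t-1},t)$ is $H_{t-1}$ with $t$ appended.
If $s_t$ denotes the last entry of $H_t$, the cost at time $t$ is $L_t=\ell[s_t,t]$.

Let $A(\calI)$ be the total cost of an algorithm or schedule $A$, and $\opt(\calI)$ the least cost of any schedule.
An algorithm is \emph{online} if $H_t$ is determined by $\calI[1,t]$.
It is \emph{$c$-competitive} if $A(\calI)\le c\,\opt(\calI)$ for all $\calI$.

\paragraph{Summary of results.}
\begin{description}
\item[Theorem~\ref{thm:main} (Theorem 1 of~\cite{msyy}).]
  \emph{The balanced rent-or-buy algorithm is $K$-competitive,
    and no deterministic online algorithm has a smaller ratio.}
\item[Corollary~\ref{cor:general} (Theorem 2 of~\cite{mryy}).]
  \emph{The lower bound also holds for algorithms that may rebuild arbitrary sets of data.}
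\end{description}

\paragraph{Techniques.}
The lower bound in~\cite{msyy} fixes $K$ lists of well-separated lengths, with sizes given by a recurrence.
It issues them in nested phases that can time out, passes to a max-based cost, and bounds the loss due to timeouts.
The proof in~\cite[\S3.1]{mryy} avoids timeouts by stopping when the algorithm has spent a fixed budget.
It still needs the recursively sized lists, a rule for choosing among them,
a check that no list runs out, and the separation estimates.\footnote{The details of that proof are summarized here from memory.}

We replace all of this by the following rule.
If the algorithm has just paid $L$, and $R$ of the budget remained before that payment, the next length is
\[ L\,e^{-R/(\eps L)}. \]
Earlier lengths are then areas of rectangles that fit side by side under an exponential curve.
Integrating shows that each new length dwarfs everything in the top file except its head,
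and also that all the lengths sum to at most 2.
These two facts suffice.
Shifting the algorithm's heads by one step, and omitting one of them in each of $K$ ways,
gives $K$ schedules that together cost hardly more than the algorithm.

\paragraph{Remarks.}
What is new here is the rule and its analysis.
Stopping at a budget comes from~\cite{mryy}.
Our $K$ schedules adapt the schedules $\beta(b)$ of~\cite{msyy}, which are defined there through the lists of lengths.
Averaging over $K$ offline solutions is familiar from the $k$-server lower bound~\cite{mms}.
The upper bound in~\cite{msyy} is already short, and we include that argument to make the proof complete.

\section{Worst-case competitive analysis of BMC$_{\le K}$}

\paragraph{Definition of algorithm $\brb_K$~\cite{msyy}.}
Algorithm $\brb_1$ does a full merge at every step.
For $K>1$, algorithm $\brb_K$ works in \emph{phases}, and time 1 forms a phase by itself.
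In a phase starting at time $s>1$, it runs a fresh copy of $\brb_{K-1}$ on top of the one existing file.
At the first time $t\ge s$ with
\[ \brb_{K-1}(\calI[s,t]) \,\ge\, (K-1)\,\ell[1,t], \]
it does a full merge in place of the copy's merge, and the phase ends.
The last phase may be cut short by the end of the input.

\begin{theorem}\label{thm:main}
  For every $K\ge1$:
  (i) $\brb_K$ is $K$-competitive for \bmc;
  (ii) no deterministic online algorithm for \bmc\ is $c$-competitive with $c<K$,
  even if an additive constant is allowed.
\end{theorem}

\begin{proof}[Proof of Part (i)]
  We use induction on $K$. For $K=1$ the schedule is unique.
  Let $K>1$ and let $\sigma$ be any schedule.
  Both $\sigma$ and $\brb_K$ pay $\ell_1$ in the first phase.
  For a later phase $[s,t]$, put
  \[ C=\brb_{K-1}(\calI[s,t]), \qquad m=\min\{\ell[1,t],\; C/(K-1)\}. \]
  It suffices to show that in this phase $\brb_K$ pays at most $Km$ and $\sigma$ pays at least $m$.

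  If the phase is completed, then $m=\ell[1,t]$,
  and $\brb_K$ pays at most $(K-1)m$ before time $t$ and $m$ at time $t$.
  If it is cut short, $\brb_K$ pays $C=(K-1)m$.

  If $\sigma$ does a full merge at some $u\in[s,t]$, it pays at least $\ell[1,u]+\ell[u+1,t]\ge m$.
  Otherwise its bottom file holds only times before $s$ throughout the phase.
  Erasing those times from all its files then gives a schedule for $\calI[s,t]$
  with at most $K-1$ files and no greater cost.
  By induction, that cost is at least $C/(K-1)\ge m$.
\end{proof}

For Part (ii), fix a deterministic online algorithm $A$, a number $\eps\in(0,1/2]$, and a budget $B>0$.
From now on $H_t$, $s_t$, and $L_t$ refer to $A$.
Let $R_t=B-\sum_{i<t}L_i$ be the budget left before time $t$.
Define the input $\calI$ by
\begin{equation}\label{eq:rule}
  \ell_1=1, \qquad \ell_{t+1}=L_t\,e^{-R_t/(\eps L_t)},
\end{equation}
and end it at the first time $n$ at which $A$'s total cost reaches $B$.
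Since $L_t\ge\ell_t$, all lengths are positive.

The input does end.
Otherwise, let $j$ be the least value that $|H_t|$ takes infinitely often.
Eventually $|H_t|\ge j$ always holds, so the $j$th head stays at some fixed $h$.
Then $A$ pays at least $\ell_h>0$ infinitely often, and its cost reaches $B$ after all.
Thus $A(\calI)\ge B$, and $R_t>0$ for all $t\le n$.

\begin{lemma}\label{lem:input}
  (a) $\ell[s_t+1,t]\le\eps\,\ell_{t+1}$ for $1\le t<n$. \quad (b) $\ell[1,n]\le2$.
\end{lemma}
\begin{proof}
  Let $1\le s\le t\le n$, and let $\Lambda\ge\max\{L_s,\ldots,L_t\}$.
  For $s\le i<t$, the real interval from $R_{i+1}$ to $R_i$ has width $L_i$, so
  \[
    \ell_{i+1} \,\le\, L_i\,e^{-R_i/(\eps\Lambda)} \,\le\, \int_{R_{i+1}}^{R_i} e^{-x/(\eps\Lambda)}\,dx.
  \]
  Summing over $i$ gives
  \begin{equation}\label{eq:area}
    \ell[s+1,t] \,\le\, \int_{R_t}^{\infty} e^{-x/(\eps\Lambda)}\,dx \,=\, \eps\Lambda\,e^{-R_t/(\eps\Lambda)}.
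  \end{equation}
  For (a), take $s=s_t$ and $\Lambda=L_t$.
  This is allowed because every file written during $[s_t,t]$ is part of the file written at time $t$.
  By~\eqref{eq:rule}, the right side of~\eqref{eq:area} is then $\eps\,\ell_{t+1}$.
  For (b), take $s=1$, $t=n$, and $\Lambda=\ell[1,n]$.
  Then~\eqref{eq:area} gives $\Lambda-1\le\eps\Lambda$, so $\Lambda\le2$.
\end{proof}

\begin{lemma}\label{lem:opt}
  $K\,\opt(\calI)\le(1+\eps)\,(A(\calI)+2K)$.
\end{lemma}
\begin{proof}
  For each $b\in[1,K]$, define a schedule $\sigma_b$.
  Its list of heads at time $t+1$ is $g_b(H_t)$, where the map $g_b$
  \begin{center}
    \emph{deletes the $b$th entry (if any), adds 1 to each remaining entry, and prepends 1.}
  \end{center}
  For example, if $H_t=(1,4,8)$ and $K=3$, the three lists are $(1,5,9)$, $(1,2,9)$, and $(1,2,5)$.

  We check~\eqref{eq:legal} for $\sigma_b$. Its first list is $g_b(H_0)=(1)$.
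  The map $g_b$ preserves the prefix relation, and it sends $(H_{t-1},t)$
  to either $g_b(H_{t-1})$ or $(g_b(H_{t-1}),t+1)$.
  So $g_b(H_t)$ is a prefix of the latter.
  Its size is $|H_t|\le K$ if $|H_t|\ge b$, and $|H_t|+1\le b\le K$ otherwise.

  Each $\sigma_b$ pays $\ell_1$ at time 1. Consider a time $t+1\ge2$, and let $s=s_t$.
  If $b\ne|H_t|$, the last head of $\sigma_b$ is $s+1$.
  By Lemma~\ref{lem:input}(a), $\sigma_b$ pays
  \[ \ell[s+1,t+1]\le(1+\eps)\,\ell_{t+1}. \]
  The one schedule with $b=|H_t|$ pays this amount plus $\ell[h+1,s]$,
  where $h$ is the entry before $s$ in $H_t$, or $h=0$ if $s=1$.
  When $s>1$ we have $h=s_{s-1}$, because $s$ was appended to $H_{s-1}$ and has survived since.
  So the extra cost is at most $(1+\eps)\,\ell_s\le(1+\eps)L_t$,
  by Lemma~\ref{lem:input}(a) at time $s-1$, or trivially if $s=1$.

  Summing over all times and all $b$, and using Lemma~\ref{lem:input}(b),
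  \[
    K\,\opt(\calI) \,\le\, \sum_{b=1}^K\sigma_b(\calI)
    \,\le\, (1+\eps)\big(K\,\ell[1,n]+A(\calI)\big)
    \,\le\, (1+\eps)\big(2K+A(\calI)\big). \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Part (ii)]
  Suppose that $A$ always pays at most $c\,\opt+a$, for constants $0\le c<K$ and $a$.
  Choose $\eps$ with $c(1+\eps)<K$. By Lemma~\ref{lem:opt},
  \[ \big(K-c(1+\eps)\big)\,A(\calI) \,\le\, 2Kc(1+\eps)+Ka. \]
  For large $B$, this contradicts $A(\calI)\ge B$.
\end{proof}

\section{The lower bound for arbitrary merges}

This section is not needed for Theorem~\ref{thm:main}.
It shows that the same input also gives the more general lower bound of~\cite{mryy}.
A \emph{general} algorithm holds, after each time $t$, at most $K$ sets whose union is $[1,t]$.
It pays $\sum_{i\in S}\ell_i$ for each set $S$ that is \emph{new}, meaning not held after time $t-1$.
In particular, it may merge files in the interior of the stack.

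\begin{corollary}\label{cor:general}
  No deterministic online general algorithm is $c$-competitive with $c<K$.
\end{corollary}
\begin{proof}
  Given such an algorithm $A'$, define a stack algorithm $A$ as follows.
  Let $H_t$ be the shortest non-empty prefix of $(H_{t-1},t)$ whose last entry lies in a new set of $A'$.
  It exists because $t$ lies in a new set.
  (This follows the way~\cite{mryy} tracks representatives in new sets.)
  A new set contains no entry of $H_t$ other than the last, and an old set does not contain $t$.
  By induction on $t$, no set of $A'$ contains two entries of $H_t$.
  Hence $|H_t|\le K$, and $A$ is a deterministic online algorithm for \bmc.

  Let $\calI$ be the input~\eqref{eq:rule} for $A$.
  Taking $s=s_t$ and $\Lambda=L_t$ in~\eqref{eq:area} gives $\ell[s_t+1,t]\le\eps L_t$.
  So at each time $t$, algorithm $A'$ pays at least $\ell_{s_t}\ge(1-\eps)L_t$.
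  The optimum in the general model is at most $\opt(\calI)$.
  By Lemma~\ref{lem:opt}, the ratio of $A'$ is therefore at least
  \[ K\cdot\frac{1-\eps}{1+\eps}\cdot\frac{B}{B+2K}, \]
  which tends to $K$ as $\eps\to0$ and $B\to\infty$.
\end{proof}

\end{document}
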